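\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
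\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Boundedness of complements beyond the klt case]{Boundedness of complements with arbitrary coefficients beyond the klt case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider complements of pairs whose coefficients are arbitrary numbers in $[0,1]$, on varieties that need not be of Fano or Calabi-Yau type. In every dimension, complements are bounded for pairs having an $\Rr$-complement whose dual complex has dimension at most one, and this bound on the dual complex is optimal. They are also bounded for all $\Rr$-complementary pairs on $\Qq$-factorial varieties of bounded dimension and Picard number. The first result comes from a bound that involves only the coregularity and the number of boundary facets of the dual complex.
\end{abstract}

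\maketitle
\tableofcontents

\section{Introduction}
Unless we say otherwise, varieties are complex and quasi-projective.

Complements first appeared in Shokurov's work on threefold flips \cite{Sho92}. He expected that in each dimension, finitely many indices $n$ would provide an $n$-complement for every pair that has an $\Rr$-complement, whatever its coefficients \cite{Sho00}. He later found counterexamples in all dimensions $\ge3$ \cite[Example 11]{Sho20}. One remedy is to restrict the coefficients, as in \cite{Bir19,FMX19}; see also the preprint \cite{Liu26} on lc pairs, which we could not consult. Another is to allow all coefficients and impose a geometric condition. The condition used so far is that the $\Rr$-complement be klt. Under it, boundedness was proved for varieties of Fano type in \cite{Sho20,CHHX25}, and for all threefolds by Chen, Han, and Xue \cite[Theorem 1.1]{CHX24}. These authors also showed that surfaces need no condition \cite[Theorem 1.3]{CHX24}. Here we determine how far the klt condition can be relaxed.

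Let $(Y,C)$ be a dlt modification of an $\Rr$-complement of $(X/Z\ni z,B)$. Its \emph{strata} are $Y$ and the lc centers of $(Y,C)$, and we shrink $Z$ until they all meet the fiber over $z$. The minimal strata then have a common dimension $c$, the \emph{coregularity} of the $\Rr$-complement. The dual complex of $\lf C\rf$ has dimension $\dim X-c-1$, which is called the \emph{regularity}. Thus klt means regularity $-1$, and on a surface the regularity is at most $1$. Both theorems of \cite{CHX24} just quoted are therefore special cases of the following one.

\begin{thm}\label{thm:reg}
Fix positive integers $d$ and $l$. Some finite set $\cN$ of positive multiples of $l$, determined by $d$ and $l$, has the following property.

If a pair $(X/Z\ni z,B)$ of dimension $d$ admits an $\Rr$-complement of regularity at most $1$, then it admits an $n$-complement with $n\in\cN$.
\end{thm}

The number $1$ is optimal. For each $2\le r\le d-1$, the statement fails for projective pairs of dimension $d$ with an $\Rr$-complement of regularity $r$ (Proposition \ref{prop:ex}).

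Our second theorem puts no condition on the $\Rr$-complement or on the coefficients. It says that Shokurov's original expectation is correct once the Picard number is bounded.

\begin{thm}\label{thm:picard}
Fix integers $d,l\ge1$ and $\rho\ge0$. Some finite set $\cN$ of positive multiples of $l$, determined by $d,l$, and $\rho$, has the following property.

If $(X/Z\ni z,B)$ is an $\Rr$-complementary pair of dimension $d$, $X$ is $\Qq$-factorial, and $\rho(X/Z)\le\rho$, then the pair admits an $n$-complement with $n\in\cN$.
\end{thm}

This applies, for instance, to all $\Qq$-factorial lc germs and to all $\Rr$-complementary pairs on $\Qq$-factorial Mori fiber spaces. Proposition \ref{prop:ex} shows that the size of $\cN$ must grow at least linearly with $\rho$.

Theorem \ref{thm:reg} is deduced from a statement in which the dimension plays no role. Suppose that $z$ is closed, and pass to an \'etale neighborhood of $z$ over which each stratum has connected fiber over $z$. (For projective pairs this step is vacuous.) We call a stratum of dimension $c+1$ a \emph{wall}, and a \emph{boundary wall} if it contains only one minimal stratum. In positive regularity, the boundary walls correspond to the facets of the boundary of the dual complex.

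\begin{thm}\label{thm:walls}
Fix integers $c,k\ge0$ and $l\ge1$. Some finite set $\cN$ of positive multiples of $l$, determined by $c,k$, and $l$, has the following property.

Let $(X/Z\ni z,B)$ be a pair of any dimension, with $z$ closed. If it admits an $\Rr$-complement of coregularity at most $c$ having a dlt modification with at most $k$ boundary walls, then it admits an $n$-complement with $n\in\cN$.

For $c=0$ one can choose $\cN$ with $k+1$ elements, and if $k\ge3$ no smaller set suffices.
\end{thm}

In particular, when the dual complex has no boundary, the coregularity alone bounds the complements. Bounds in terms of the coregularity were studied for Fano varieties with restricted coefficients in \cite{FFMP25}.

The proofs use the existence of good minimal models \cite{OAI26a,HJL26} and the uniform bounds for indices and pluricanonical characters of log Calabi-Yau pairs \cite{OAI26b,HLS26}. These are recent preprints, and we state what we need from them as Theorems \ref{thm:gmm} and \ref{thm:index}. For threefolds they can be replaced by older results (Remark \ref{rem:dim3}). To our knowledge, the three theorems are new even for threefolds of Fano type.

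\medskip
\noindent{\bf Sketch of proofs.}
We may work on $(Y,C)$. We first find a bounded $n$ and an $n$-complement of a minimal stratum $V$ that is invariant under a possibly infinite group of crepant birational self-maps. It is pulled back from a finite quotient of the anticanonical model of $V$, which is of Fano type. As with the admissible sections of \cite{Fuj00}, invariance gives compatible complements on all minimal strata.

Next we extend them to $Y$. Since the weight spectral sequence degenerates at $E_2$, it is enough to extend them to each wall. On a wall that contains two minimal strata, Koll\'ar's $\Pp^1$-links provide the extension. On a boundary wall, the only obstruction is that the index of the generic fiber of a certain fibration must divide $n$. This gives the criterion of Theorem \ref{thm:lift}.

The fibration depends on $n$. To break this circularity we use increasing sets of denominators and wait for the fibrations to stabilize, a device taken from \cite{Sho20,CHX24}. Each boundary wall causes at most $c+1$ changes, which proves Theorem \ref{thm:walls}. A dual complex of dimension at most one has at most two ends, which proves Theorem \ref{thm:reg}. For Theorem \ref{thm:picard} we show that, however many lc places there are, at most $\rho+d$ linear conditions ensure that a small perturbation of an $\Rr$-complement is still lc and Calabi-Yau. This leaves enough room to move the coefficients away from the values that obstruct.

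\medskip
\noindent\textit{Structure of the paper.}
Section \ref{sec2} fixes notation and lists the results we quote. Invariant complements of klt pairs are constructed in Section \ref{sec3}, and the lifting criterion is proved in Section \ref{sec4}. Section \ref{sec5} contains the proofs of the main theorems, and Section \ref{sec6} the examples showing their sharpness.

\section{Preliminaries}\label{sec2}
We follow \cite{Kol13} for pairs and \cite{BZ16,CHX24} for b-divisors and generalized pairs (g-pairs). Log discrepancies are denoted by $a(E,X,B)$. In a pair $(X/Z\ni z,B)$, the morphism $X\to Z$ is a contraction, and $X_z$ is its fiber over $z$.

\subsection{Coefficients}
For positive integers $m,n$ and for $b\in[0,1]$, put
$$\Phi_m:=\Big\{1-\frac{j}{mq}\ \Big|\ j,q\in\Zz,\ 0\le j\le m,\ q\ge1\Big\},\qquad [b]_n:=n\lf b\rf+\lf(n+1)\{b\}\rf.$$
The function $b\mapsto[b]_n$ is non-decreasing, and it takes the same value at $b$ and at $\lf(n+1)b\rf/(n+1)$. The set $\Phi_m$ satisfies the DCC and contains $\frac1m\Zz\cap[0,1]$. If a dlt pair has coefficients in $\Phi_m$, then so does its different on each stratum \cite[16.7]{Kol92}.

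\begin{lem}[cf. {\cite[Lemmas 2.3 and 2.4]{CHX24}}]\label{lem:arith}
Let $a,b\in\frac1n\Zz$.
\begin{enumerate}
\item If $1-a'\in\Phi_{n+1}$ and $na<(n+1)a'$, then $a\le a'$.
\item If $\delta\in\frac1{n+1}\Zz\cap[0,1]$ and $b\ge\delta$, then $nb\ge[\delta]_n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $a'=\frac{j}{(n+1)q}$ with $j\le n+1$. The integer $nqa$ is less than $j$, so $nqa\le j-1\le\frac{nj}{n+1}$. (2) The case $\delta=1$ is clear. If $\delta=\frac j{n+1}<1$, then $nb\ge j-\delta>j-1$.
\end{proof}

\subsection{Forms and strata}
An \emph{$n$-form}, or a form of weight $n$, on a normal variety $X$ is a non-zero element $\eta$ of $(\Omega^{\dim X}_{\Cc(X)})^{\otimes n}$. We set
$$B_\eta:=-\tfrac1n\dv(\eta),\qquad a(E,\eta):=a(E,X,B_\eta)=1+\tfrac1n\ord_E(\eta).$$
The divisors $B_\eta$ are exactly the $\Qq$-divisors $B$ with $n(K_X+B)\sim0$. A form defines mutually crepant sub-pairs on all birational models of $X$, and $\eta^{-1}$ is a rational section of $-nK_X$ with divisor $nB_\eta$.

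For a stratum $T$ of a dlt pair $(Y,\Delta)$ we write $K_T+\Delta_T=(K_Y+\Delta)|_T$. If $\eta$ has even weight and $B_\eta=\lf\Delta\rf$ near the generic point of $T$, then the Poincar\'e residue $\eta_T$ is a well-defined form on $T$, and $K_T+B_{\eta_T}=(K_Y+B_\eta)|_T$.

\begin{thm}[{\cite[4.36--4.40]{Kol13}}]\label{thm:link}
\hfill
\begin{enumerate}
\item Let $(F,\Delta)$ be a geometrically integral projective plt pair over a field of characteristic zero, with $K_F+\Delta\sim_\Qq0$. Then $\lf\Delta\rf$ has at most two geometric components. If it has two components $D_1,D_2$, then $(F,\Delta)$ is crepant birational to a sub-pair on some $\Pp^1\times\Sigma$, whose horizontal part over $\Sigma$ consists of the transforms $\{0\}\times\Sigma$ and $\{\infty\}\times\Sigma$ of $D_1$ and $D_2$.
\item Let $Y\to Z$ be a contraction, $z\in Z$ any point, and $\theta$ a form of even weight such that $(Y,B_\theta)$ is dlt and all its strata meet $Y_z$. Then $\lf B_\theta\rf\cap Y_z$ has at most two connected components. Any two minimal strata $V,V'$ are joined by a chain of minimal strata in which neighbors are divisors in a common stratum. Moreover, there is a birational map $\varphi:V\dashrightarrow V'$ over $Z$ with $\varphi^*\theta_{V'}=\theta_V$.
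\end{enumerate}
\end{thm}

In (1), a form of even weight $w$ that defines $\Delta$ can be written as $(dx/x)^w\wedge\theta_0$, where $x$ is the coordinate on $\Pp^1$ and $\theta_0$ is a form on $\Sigma$. Both of its residues equal $\theta_0$. This is why the map $\varphi$ in (2), a composite of such links, respects residues.

\begin{thm}[{\cite[Theorem 1.2]{Bir24}, \cite[Theorem 1.1]{FS23}}]\label{thm:conn}
Let $(T,\Theta)$ be a pair and $T\to Z$ a contraction with $-(K_T+\Theta)$ nef over $Z$. If the non-klt locus of $(T,\Theta)$ meets $T_z$ in a disconnected set, then $(T,\Theta)$ is lc near $T_z$.
\end{thm}

\subsection{Minimal models and indices}
\begin{thm}[{\cite[Theorem 11.1]{OAI26a}, \cite[Theorem 1.1]{HJL26}, with \cite[Theorem 4.1]{Bir12}}]\label{thm:gmm}
Let $(Y,\Theta)$ be a $\Qq$-factorial dlt pair with rational coefficients, projective over $Z$, such that $K_Y+\Theta$ is pseudo-effective over $Z$. Then some $(K_Y+\Theta)$-MMP over $Z$ ends with a model whose log canonical divisor is semi-ample over $Z$.
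\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 6.1]{OAI26b}, \cite[Corollary 1.5]{HLS26}}]\label{thm:index}
For all $d\ge0$ and $m\ge1$ there is an even integer $I=I(d,m)>0$ with the following property. If $(F,\Delta)$ is a projective lc pair with $\dim F\le d$, $\Delta\in\Phi_m$, and $K_F+\Delta\sim_\Qq0$, then $I(K_F+\Delta)\sim0$, and every crepant birational self-map of $(F,\Delta)$ acts trivially on $H^0(F,I(K_F+\Delta))$.
\end{thm}

The algebraic closure of a finitely generated extension of $\Cc$ is isomorphic to $\Cc$. Hence Theorem \ref{thm:index} also applies to geometrically integral generic fibers.

\subsection{Complements}
\begin{defn}
An \emph{$\Rr$-complement} of $(X/Z\ni z,B)$ is a pair $(X,B^+)$ that, over a neighborhood of $z$, is lc and satisfies $B^+\ge B$ and $K_X+B^+\sim_\Rr0$. An \emph{$n$-complement} is a pair $(X,B^+)$ that, over a neighborhood of $z$, is lc and satisfies $n(K_X+B^+)\sim0$ and $n\mult_PB^+\ge[\mult_PB]_n$ for all prime divisors $P$. It is \emph{monotonic} if $B^+\ge B$.
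\end{defn}

For a g-pair with nef part $\bM$ one adds $\bM_X$ to $K_X+B^+$, and an $n$-complement is also required to have $n\bM$ b-Cartier.

\begin{thm}[{\cite[Theorem 1.1]{CHHX25}, after \cite{Sho20}}]\label{thm:ft}
Given $d$ and $p$, there is a finite set $\cN$ of positive multiples of $p$ with the following property. Let $(W/Z\ni z,B+\bM)$ be a g-pair of dimension at most $d$ with a generalized klt $\Rr$-complement, such that $p\bM$ is b-Cartier and $W$ is of Fano type over $Z$. Then it has an $n$-complement with $n\in\cN$.
\end{thm}

To obtain the divisibility $p\mid n$ from the cited statement, apply it to $W\times\Pp^1$ with $\frac1p(W\times\{0\})$ added to the nef part, and restrict to a general $W\times\{t\}$.

\begin{defn}
A pair $(Y/Z\ni z,C)$ is \emph{standard} if $Z$ is affine, $z$ is closed, $(Y,C)$ is $\Qq$-factorial dlt, $C=B_\theta$ for a form $\theta$ of even weight, and $T_z$ is non-empty and connected for each stratum $T$.
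\end{defn}

The minimal strata of a standard pair are pairwise disjoint and have the same dimension. Each wall $T$ contains one or two of them, by Theorem \ref{thm:link}(2) applied to the Stein factorization of $T\to Z$.

\begin{lem}\label{lem:reduce}
Fix a finite set $\cN\subseteq\Zz_{>0}$, a pair $(X/Z\ni z,B)$ with $z$ closed, and a dlt modification of an $\Rr$-complement. There are an \'etale neighborhood $(Z',z')$ of $z$, a standard pair $(Y/Z'\ni z',C)$ with the same coregularity and number of boundary walls, and a projective birational morphism $Y\to X\times_ZZ'$, such that the following hold.
\begin{enumerate}
\item The exceptional divisors lie in $\lf C\rf$.
\item If $P$ is a component of $B$ meeting $X_z$, then the components of its strict transform $P_Y$ have a common coefficient $c_P>0$ in $C$.
\item If $n\in\cN$ and $(Y/Z'\ni z',\sum_Pc_PP_Y)$ has an $n$-complement, then so does $(X/Z\ni z,B)$.
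\end{enumerate}
\end{lem}
\begin{proof}
Take a small $\Qq$-factorialization $(Y,C)$ of the dlt modification, and shrink $Z$ so that it is affine and $K_Y+C=\sum r_i\dv(f_i)$. This is a rational linear system in the $r_i$ and the coefficients of $C$. Replace its solution by a nearby rational one, keeping the rational coefficients of $C$ fixed. The pair remains dlt with the same strata, and the value of $[\,\cdot\,]_n$ on each coefficient is unchanged for $n\in\cN$. So $[c_P]_n\ge[\mult_PB]_n$.

The Stein factorizations of the strata are finite over $Z$. Over a suitable connected affine \'etale neighborhood $Z'$ they split into pieces having exactly one point over $z'$. After this base change and another small $\Qq$-factorialization, the pair is standard and satisfies (1) and (2).

For (3), let $s_1,\dots,s_q$ generate the $\Oo(Z)$-module of sections of $-nK_X$ that vanish along $\sum[c_P]_nP$. On a suitable resolution $\tilde X$, the divisors of the $s_i$, as rational sections of $-nK_{\tilde X}$, are $F+M_i$, where $F$ has snc support and the $M_i$ span a free linear system. By flat base change, the given complement is defined by an $\Oo(Z')$-linear combination of the $s_i$. Since it is lc, the coefficients of $F$ are at most $n$ over a neighborhood of $z$. By Bertini's theorem, a general $\Cc$-linear combination of the $s_i$ defines an $n$-complement of $(X/Z\ni z,B)$.
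\end{proof}

\section{Canonical bundle formulas and invariant complements}\label{sec3}
Throughout this section $c\ge0$ is fixed and $J:=I(c,1)$.

\subsection{An equivariant canonical bundle formula}
Let $f:V\to W'$ be a contraction of varieties projective over $Z$, where $V$ is klt of dimension at most $c$. Let $G$ be a group of birational self-maps of $V$ over $Z$ which descend to automorphisms of $W'$. Assume that the image of $G$ in $\operatorname{Aut}(W')$ is finite, and let $\pi:W'\to W$ be the quotient. For a $G$-invariant form $\eta$ on $V$ with $B_\eta$ vertical over $W'$, and a prime divisor $Q$ over $W$, put
$$\alpha_\eta(Q):=\min\Big\{\frac{a(E,\eta)}{e}\ \Big|\ \ord_E|_{\Cc(W)}=e\ord_Q,\ e>0\Big\},\qquad\bB_\eta:=\sum_Q(1-\alpha_\eta(Q))Q,$$
where $E$ runs through the prime divisors over $V$. The minimum is an lc threshold over the generic point of $Q$, so it is attained and rational.

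For trivial $G$, the next result is a case of \cite[Theorem 1.6]{HLS26}. We adapt the method used there, in which inertia acts on residues along minimal strata; it has its origin in \cite{FM00}.

\begin{prop}\label{prop:cbf}
Let $\omega$ be a $G$-invariant $J$-form with $B_\omega$ vertical, and let $\bK$ be a canonical b-divisor of $W$. Then $\bM:=-\bK-\bB_\omega$ is nef over $Z$, and $J\bM$ is b-Cartier.
\end{prop}
\begin{proof}
The group $G$ permutes transitively the divisors over $W'$ that lie above a given $Q$. By the ramification formula, $\pi^*\bM$ is therefore the moduli part of $(V,B_\omega)\to W'$. It descends to a nef$/Z$ $\Qq$-Cartier divisor on some model of $W'$ \cite[Theorem 2.7]{Amb04}, and we may choose this model equivariantly. Then $\bM$ descends to its quotient and is nef over $Z$. As $\bM$ also descends to a smooth model, it remains to show that $J\alpha_\omega(Q)\in\Zz$ for all $Q$.

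Write $J\alpha_\omega(Q)=a/b$ in lowest terms, and let $t\in\Cc(W)$ be a uniformizer at $Q$. Choose a finite Galois extension $L/\Cc(W)$ containing $\Cc(W')$ and $\tau=t^{1/b}$, and a place $\tilde Q$ of $L$ above $Q$, with valuation ring $\Oo$ and residue field $\kappa$. Consider the form $\tilde\omega:=\tau^{-a}\omega$ of the field $\Cc(V)\otimes_{\Cc(W')}L$. Every $\gamma\in\operatorname{Gal}(L/\Cc(W))$ agrees on $\Cc(W')$ with some $g\in G$, and $g\otimes\gamma$ is an automorphism of this field that multiplies $\tilde\omega$ by a root of unity. By the choice of $a/b$, the minimum of $a(E,\tilde\omega)$ over the divisors $E$ above $Q$ is $0$. By transitivity of the Galois group, the same holds above $\tilde Q$.

Take a log smooth projective model over $\Oo$ whose generic fiber is a log resolution of $V\times_{W'}\Spec L$. Give it the boundary formed by the reduced special fiber and the horizontal exceptional divisors. Spread it out and apply Theorem \ref{thm:gmm}. The generic fiber of $f$ is klt with torsion canonical class, so the MMP contracts the horizontal boundary. We obtain a dlt pair $(\cV,S)$ over $\Oo$, with $S$ the reduced special fiber and $K_\cV+S\sim_\Qq0$. The divisor $B_{\tilde\omega}-S$ is vertical and $\Qq$-linearly trivial, so it is a multiple of the fiber. By the preceding paragraph the multiple is zero, that is, $B_{\tilde\omega}=S$.

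We may assume that the lc centers of $(\cV,S)$ are geometrically irreducible over $\kappa$. Indeed, any finite extension of $\Cc(Q)$ embeds in a residue field of a Galois extension of $\Cc(W)$ unramified at $Q$. We can replace $L$ by its compositum with such an extension and pull back $(\cV,S)$.

Since $\Cc(W)(\tau)$ is totally ramified at $Q$, the inertia group of $\tilde Q$ contains an element $\gamma$ with $\gamma(\tau)=\zeta\tau$, where $\zeta$ is a primitive $b$-th root of unity. Lifting it as above gives a crepant birational self-map $\sigma$ of $(\cV,S)$ that is trivial on $\kappa$ and satisfies $\sigma^*\tilde\omega=\zeta^{-a}\tilde\omega$.

Let $U$ be a minimal stratum, of codimension $r$, and let $v$ be a monomial valuation at its generic point with $\Qq$-linearly independent weights. It has the largest rational rank, namely $r$, among the quasi-monomial valuations of log discrepancy zero. So on any dlt or log smooth crepant model, $v$ is monomial at a stratum of codimension $r$ whose function field is the residue field of $v$. At these strata, a morphism between two such models is given, up to units, by monomials with unimodular exponent matrix. It therefore respects residues of even weight. Applying this to a resolution of $\sigma$, we get a $\kappa$-linear birational map from $U$ to a minimal stratum $U'$, which pulls $\tilde\omega_{U'}$ back to $\zeta^{-a}\tilde\omega_U$.

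Compose it with the map $U'\dashrightarrow U$ of Theorem \ref{thm:link}(2). The result is a crepant birational self-map of $(U,S_U)$ over $\kappa$ that multiplies the $J$-form $\tilde\omega_U$ by $\zeta^{-a}$. As $S_U\in\Phi_1$, Theorem \ref{thm:index} gives $\zeta^a=1$. Hence $b=1$.
\end{proof}

\subsection{Invariant complements}
\begin{prop}\label{prop:klt}
For each $l\ge1$ there is a finite set $\cN(c,l)$ of positive even multiples of $l$, with $\cN(0,l)=\{2l\}$, that has the following property.

Let $V$ be projective over an affine variety $Z$, with $\dim V\le c$, and let $z\in Z$ be a closed point with $V_z$ non-empty and connected. Let $\theta$ be a form such that $(V,B_\theta)$ is a klt pair, and $G$ a group of birational self-maps of $V$ over $Z$ preserving $\theta$. Then, after shrinking $Z$, there are $n\in\cN(c,l)$ and a $G$-invariant $n$-form $\eta$ such that every prime divisor $E$ over $V$ satisfies
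\begin{equation}\label{eq:klt}
a(E,\eta)\ge0,\qquad\text{and}\qquad n\,a(E,\eta)<(n+1)\,a(E,\theta)\ \text{ if }a(E,\theta)\le1.
\end{equation}
\end{prop}
\begin{proof}
The case $c=0$ is trivial. For $c>0$, let $\cN(c,l)$ be the set given by Theorem \ref{thm:ft} for $d=c$ and $p=lJ$.

\emph{Step 1: the base.} By \cite[Corollary 1.4.3]{BCHM10} we may assume that $V$ is $\Qq$-factorial and that its prime divisors are exactly the $E$ with $a(E,\theta)\le1$. Then $G$ acts by isomorphisms in codimension one and preserves $B:=B_\theta$. Apply Theorem \ref{thm:gmm} to $K_V+(1+\epsilon)B\sim_\Qq\epsilon B$, with $\epsilon>0$ small and rational. We get $V\dashrightarrow V'$ and a contraction
$$f:V'\to W':=\Proj\bigoplus_{i\ge0}H^0(V,\lf iB\rf),$$
such that the transform of $B$ is $B'=f^*H'$, with $H'$ effective and ample. The group $G$ acts on this graded ring, hence on $W'$, and it preserves $H'$. Its elements are therefore crepant self-maps of $(V',(1+\epsilon)B')$.

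A subgroup of finite index in $G$ acts trivially on $\Spec\Oo(V)$, which is finite over $Z$. Apply the finiteness of log pluricanonical representations \cite[Theorem 1.1]{FG14} to the geometric generic fiber of $(V',(1+\epsilon)B')\to\Spec\Oo(V)$, whose log canonical divisor is semi-ample. It shows that $G$ acts on $W'$ through a finite group. Let $\pi:W'\to W$ be the quotient, and write $H'=\pi^*H$.

\emph{Step 2: a g-pair on $W$.} By Theorem \ref{thm:index}, the $J$-forms on $V'$ with vertical divisor, together with $0$, make up a line over $\Cc(W')$, and the kernel of $G\to\operatorname{Aut}(W')$ acts trivially on it. By Hilbert's Theorem 90 this line contains a $G$-invariant form $\omega$. If $W$ is a point, we may take a power of $\omega$ for $\eta$. Otherwise let $\bM$ be as in Proposition \ref{prop:cbf}.

Replacing $\theta$ by a power, write $\theta=u\omega^{w/J}$ with $u\in\Cc(W)$. Then $\bK+\bB_\theta+\bM=-\frac1w\dv(u)$. Hence $(W,\bB_{\theta,W}+\bM)$ has $\Qq$-linearly trivial log canonical class, and its log discrepancies are $\alpha_\theta>0$. The log discrepancies of $(W,\bB_{\theta,W}-H+\bM)$ are
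$$\alpha_0(Q):=\alpha_\theta(Q)+\ord_QH=\min_E\frac{a(E,V',0)}{e},$$
with $E$ and $e$ as in the definition of $\alpha_\theta$. Since $V\dashrightarrow V'$ is $(-K_V)$-negative, each prime divisor $E$ on $V$ has $a(E,V',0)\le1$. So $\alpha_0(Q)\le1$ whenever $Q$ lies below a prime divisor on $V$. This covers all prime divisors on $W$ and finitely many exceptional ones. Let $\tilde W\to W$ be a $\Qq$-factorial model extracting exactly the latter \cite[Lemma 4.5]{BZ16}. The crepant pullback of $(W,\bB_{\theta,W}-H+\bM)$ to $\tilde W$ is generalized klt, its boundary is effective, and its anti-log canonical class is nef and big. Thus $\tilde W$ is of Fano type over $\Spec\Oo(W)$. Also $\bB_{\theta,\tilde W}\ge0$, because $\alpha_\theta\le\alpha_0$.

\emph{Step 3: lifting} (cf. \cite[Proposition 3.5]{CHX24}). As $V_z$ is connected, $\Spec\Oo(W)$ has a single point over $z$. Theorem \ref{thm:ft} gives an $n$-complement $(\tilde W,B^++\bM)$ of $(\tilde W,\bB_{\theta,\tilde W}+\bM)$ at this point, with $n\in\cN(c,l)$. Shrink $Z$, write $n(K_{\tilde W}+B^++\bM_{\tilde W})=\dv(h)$, and put $\eta:=h^{-1}\omega^{n/J}$. This form is $G$-invariant, and the log discrepancies of the complement are the numbers $\alpha_\eta(Q)$. Hence $\alpha_\eta\ge0$, and $n\alpha_\eta(Q)<(n+1)\alpha_\theta(Q)$ for the prime divisors $Q$ on $\tilde W$.

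If $E$ is horizontal over $W$, then $a(E,\eta)=a(E,\theta)>0$. Otherwise $\ord_E|_{\Cc(W)}=e\ord_Q$ for some $Q$, and $a(E,\eta)\ge e\alpha_\eta(Q)\ge0$. If moreover $a(E,\theta)\le1$, then $Q$ is a divisor on $\tilde W$, and
$$n\big(a(E,\eta)-a(E,\theta)\big)=ne\big(\alpha_\eta(Q)-\alpha_\theta(Q)\big)<e\alpha_\theta(Q)\le a(E,\theta).$$
This proves \eqref{eq:klt}.
\end{proof}

\section{Lifting complements from minimal strata}\label{sec4}
\subsection{Extension of sections}
\begin{prop}\label{prop:hodge}
Let $Y$ be smooth and projective over an affine variety $Z$. Let $S+\Theta$ be a $\Qq$-boundary with snc support and $S=\lf S+\Theta\rf$, and let $L$ be a Cartier divisor with $L-(K_Y+S+\Theta)$ semi-ample. Let $r\ge1$ be the largest codimension of a stratum of $(Y,S)$, and fix a section $s_V\in H^0(V,L|_V)$ on each stratum $V$ of codimension $r$.

Suppose that on each stratum $T$ of codimension $r-1$, some section of $L|_T$ restricts to $s_V$ for all $V\subseteq T$. Then some section of $L$ restricts to $s_V$ for all $V$.
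\end{prop}
\begin{proof}
By Bertini's theorem we may absorb the semi-ample divisor into $\Theta$, so that $L\sim_\Qq K_Y+S+\Theta$.

We first reduce to projective $Y$. Write $Z=\bar Z\setminus H$, with $\bar Z$ projective and $H$ a hyperplane section. Choose a smooth projective compactification $f:\bar Y\to\bar Z$ on which $\bar S+\bar\Theta+f^*H$ has snc support. Then every stratum of $\bar S$ meets $Y$. We can extend $L$ to $\bar L\sim_\Qq K_{\bar Y}+\bar S+\bar\Theta+\Theta_\infty$, where $\Theta_\infty$ is supported on $f^*H$ and $\lf\Theta_\infty\rf=0$. For $t\gg0$, the $s_V$ and their chosen extensions to the $T$ are regular sections of $\bar L+tf^*H$ on the closures of these strata. Absorbing $tf^*H$ into the boundary completes the reduction.

Next we reduce to $L=K_Y+S$. A Kawamata covering \cite[Proposition 4.1.12]{Laz04} followed by an \'etale covering gives a finite morphism $\pi:Y'\to Y$ such that $Y'$ is smooth, $S':=\pi^*S$ is reduced and snc, $\pi^*\Theta$ is integral, and $\pi^*L\sim\pi^*(K_Y+S+\Theta)$. If $R$ is the ramification divisor, then $K_{Y'}+S'\sim\pi^*L+R-\pi^*\Theta$ and $0\le R-\pi^*\Theta\le R$. The trace $\pi_*\Oo_{Y'}(R)\to\Oo_Y$ therefore exhibits $\Oo_Y(L)$ as a direct summand of $\pi_*\omega_{Y'}(S')$. This splitting restricts to each stratum, whose preimage is a disjoint union of strata of $S'$. So it suffices to treat $\omega_{Y'}(S')$.

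Finally, let $L=K_Y+S$. The $i$-th graded piece of the weight filtration on $\omega_Y(S)$ is $\bigoplus\omega_T$, where $T$ runs through the strata of codimension $i$. The spectral sequence of this filtered sheaf degenerates at $E_2$ \cite[Corollaire 3.2.13]{Del71}. Hence the image of $H^0(Y,\omega_Y(S))$ in $\bigoplus_VH^0(V,\omega_V)$ is the kernel of
$$d_1:\bigoplus_VH^0(V,\omega_V)\to\bigoplus_{\operatorname{codim}T=r-1}H^1(T,\omega_T).$$
The $T$-component of $d_1$ is the connecting map of
$$0\to\omega_T\to\omega_Y(S)|_T\to\bigoplus_{V\subseteq T}\omega_V\to0,$$
and by hypothesis it kills $(s_V)$.
\end{proof}

\subsection{Fibrations of walls}
Let $(Y/Z\ni z,C)$ be a standard pair, with $C=B_\theta$ and $\theta$ of weight $w$. Let $D$ be an effective $\Qq$-divisor supported on $\{C\}$, so that $\Supp D$ contains no stratum. For a stratum $T$, let $\Kk(T,D)$ be the algebraic closure in $\Cc(T)$ of the field generated by the restrictions of the regular functions on $Y\setminus\Supp D$. Let $\iota(T,D)$ be the least $n\ge1$ for which some $n$-form $\xi$ on $T$ satisfies $\xi^w/\theta_T^n\in\Kk(T,D)$. The positive integers with this property are the multiples of $\iota(T,D)$. Directly from the definitions,
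\begin{equation}\label{eq:mono}
\Supp D_1\subseteq\Supp D_2\ \Longrightarrow\ \Kk(T,D_1)\subseteq\Kk(T,D_2)\ \Longrightarrow\ \iota(T,D_2)\mid\iota(T,D_1).
\end{equation}
Shrinking $Z$ near $z$ changes neither $\Kk(T,D)$ nor $\iota(T,D)$.

\begin{lem}\label{lem:mmp}
There is a $D$-negative birational contraction $Y\dashrightarrow Y'$ over $Z$ with the following properties, where primes denote transforms.
\begin{enumerate}
\item $(Y'/Z\ni z,C')$ is standard and $D'$ is semi-ample. The map is an isomorphism at the generic points of the strata and induces a bijection of strata.
\item Let $T'\to R$ be the contraction defined by $D'|_{T'}$, with generic fiber $F$. Then $F\cap\Supp D'=\emptyset$, $\Cc(R)=\Kk(T,D)=\Kk(T',D')$, and $\iota(T,D)$ is the least $n$ with $n(K_F+C'_F)\sim0$.
\item If $\dim T\le d$ and $mC$ is integral outside $\Supp D$, then $\iota(T,D)\mid I(d,m)$.
\end{enumerate}
\end{lem}
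\begin{proof}
Apply Theorem \ref{thm:gmm} to the dlt pair $(Y,C+\epsilon D)$, with $\epsilon>0$ small and rational. Each step is crepant for $C$, and its exceptional locus lies in the transform of $D$, which contains no stratum. Birational strata have the same Stein factorization over $Z$. This gives (1).

Let $Z^*$ be the ample model of $D'$. Then $D'$ is the pullback of an effective ample $\Qq$-divisor $H$, and $Z^*\setminus H$ is affine with coordinate ring
$$\bigcup_iH^0(Y',\lf iD'\rf)=\bigcup_iH^0(Y,\lf iD\rf)=\Oo(Y\setminus\Supp D).$$
The image of $T'$ meets $Z^*\setminus H$, and $R$ is the Stein factorization of $T'\to Z^*$. An $n$-form $\xi$ satisfies $B_\xi=C'_{T'}$ on $F$ if and only if $\xi^w/\theta_T^n\in\Cc(R)$. This gives (2). In the situation of (3) we have $C'_F\in\Phi_m$, so Theorem \ref{thm:index} applies.
\end{proof}

\noindent{\bf Notation $(\dagger)$.}
Let $(Y/Z\ni z,C)$ be standard, and let $\lf C\rf\le\Delta\le C$ be a $\Qq$-divisor such that $D:=C-\Delta\sim_\Qq-(K_Y+\Delta)$ is semi-ample. Choose a log resolution $h:\tilde Y\to Y$ that is an isomorphism at the generic points of the strata, and write
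$$K_{\tilde Y}+S+\Xi=h^*(K_Y+\Delta),$$
where $S$ is the strict transform of $\lf C\rf$. The coefficients of $\Xi$ are less than $1$, and the strata of $(\tilde Y,S)$ are the strict transforms $\tilde T$ of the strata $T$. For $n\ge0$ put
\begin{equation}\label{eq:L}
L_n:=-n(K_{\tilde Y}+S)-\lf(n+1)\Xi\rf\sim_\Qq K_{\tilde Y}+S+\{(n+1)\Xi\}+(n+1)h^*D.
\end{equation}
For a wall $T$, let $\partial\tilde T$ be the union of the minimal strata in $\tilde T$, and let $g:\tilde T\to R$ be the contraction defined by $D$.

\begin{lem}\label{lem:wall}
In Notation $(\dagger)$, let $T$ be a wall.
\begin{enumerate}
\item A section of $L_n|_{\partial\tilde T}$ extends to $\tilde T$ if it does so over the generic point of $R$.
\item If $T$ contains two minimal strata, then both dominate $R$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:L}, $N:=L_n|_{\tilde T}-\partial\tilde T$ is $\Qq$-linearly equivalent to $K_{\tilde T}+\{(n+1)\Xi\}|_{\tilde T}+g^*A$, with $A$ ample. By Koll\'ar's theorems (see \cite[Theorem 6.3]{Fuj11}), $R^1g_*\Oo(N)$ is torsion-free and $H^1(R,g_*\Oo(N))=0$. The first fact shows that the section extends locally on $R$, and the second that it extends globally. This proves (1).

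Suppose that $T$ contains $V_1\ne V_2$ and that $V_2$ does not dominate $R$. The divisor $L_0|_{\tilde T}=\lceil-\Xi\rceil|_{\tilde T}$ is effective and exceptional over $T$, so its sections are the regular functions on $T$. By (1), some regular function equals $0$ on $V_1$ and $1$ on $V_2$. But it is constant on the connected fiber $T_z$, which meets both strata. This contradiction proves (2).
\end{proof}

\subsection{The lifting criterion}
\begin{thm}\label{thm:lift}
Let $(Y/Z\ni z,C)$ be a standard pair of coregularity at most $c$, and let $l\ge1$. There is $n\in\cN(c,l)$ such that, for every $\Delta$ with $\lf C\rf\le\Delta\le C$ and $(n+1)\Delta$ integral, the following are equivalent.
\begin{enumerate}
\item $(Y/Z\ni z,\Delta)$ has a monotonic $n$-complement.
\item $\iota(T,C-\Delta)$ divides $n$ for every boundary wall $T$.
\end{enumerate}
\end{thm}
\begin{proof}
We shrink $Z$ whenever necessary.

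\emph{Step 1: forms on the minimal strata.} Write $C=B_\theta$. Call a birational map over $Z$ between minimal strata \emph{admissible} if it respects the residues of $\theta$. Apply Proposition \ref{prop:klt} to one minimal stratum and its group of admissible self-maps; if $(Y,C)$ is klt, the trivial group suffices. We get $n\in\cN(c,l)$ and an $n$-form, which we transport to the other minimal strata by Theorem \ref{thm:link}(2). This yields $n$-forms $\eta_V$ that satisfy \eqref{eq:klt} with respect to $\theta_V$. In the non-klt case they are respected by all admissible maps.

Now fix $\Delta$ and put $D:=C-\Delta$. The map of Lemma \ref{lem:mmp} is $-(K_Y+\Delta)$-negative, so it affects neither (1) nor (2). We may therefore use Notation $(\dagger)$.

Assume (1). Restricted to the generic fiber $F$ of a wall $T\to R$, the complement gives a boundary $C_F^+\ge\Delta_F=C_F$ with $n(K_F+C_F^+)\sim0$. Then $C_F^+=C_F$, and (2) follows. From now on we assume (2).

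A prime divisor $E$ on a minimal stratum $V$ has $a(E,\theta_V)\le a(E,V,\Delta_V)\le1$, and $\Delta_V\in\Phi_{n+1}$. By \eqref{eq:klt} and Lemma \ref{lem:arith}(1),
\begin{equation}\label{eq:V}
(V,B_{\eta_V})\text{ is lc}\qquad\text{and}\qquad B_{\eta_V}\ge\Delta_V.
\end{equation}
If $(Y,C)$ is klt, this is (1). So assume that $\lf C\rf\ne0$.

If an $n$-form $\xi$ on a stratum $T$ satisfies $B_\xi\ge\Delta_T$, then $\xi^{-1}$ is a regular section of $L_n|_{\tilde T}$. Indeed, the inequality passes to the crepant pullbacks on $\tilde T$, and $\lceil nx\rceil\ge\lf(n+1)x\rf$ for $x<1$. The same holds over any open subset of $T$. In particular, $s_V:=\eta_V^{-1}$ is a section of $L_n|_{\tilde V}$.

\emph{Step 2: extension to a wall $T$.} By Lemma \ref{lem:wall}(1) we may work on the generic fiber $F$ of $T\to R$, over $\Kk:=\Cc(R)$. The pair $(F,C_F)=(F,\Delta_F)$ is plt. If $\lf C_F\rf=0$, there is nothing to extend. On a component of $\lf C_F\rf$, coming from a minimal stratum $V$, the divisor $B_{\eta_V}-C_V$ is effective by \eqref{eq:V} and $\Qq$-linearly trivial. Hence it is zero.

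Suppose that $\lf C_F\rf$ is non-empty and geometrically connected. By Lemma \ref{lem:wall}(2), $T$ is a boundary wall. By assumption (2), some $n$-form $\xi$ on $T$ has $B_\xi=C_T$ on $F$. Then $\xi_V/\eta_V$ is a unit on $\lf C_F\rf$, so it lies in $\Kk$. A multiple of $\xi^{-1}$ by an element of $\Kk$ is the required extension.

Suppose that $\lf C_F\rf$ is geometrically disconnected. By Theorem \ref{thm:link}(1), over an extension $\Kk'/\Kk$ of degree at most two it becomes $D_1\sqcup D_2$, where $D_i$ projects isomorphically onto the generic fiber of a minimal stratum $V_i$. Here $V_1=V_2$ if $\Kk'\ne\Kk$. On the model $\Pp^1\times\Sigma$ we have $\theta_T=(dx/x)^w\wedge\theta_0$, so the induced map $V_1\dashrightarrow V_2$ is admissible. Thus $\eta_{V_1}$ and $\eta_{V_2}$ define the same form $\eta_0$ on $\Sigma$, and $\eta_0^w/\theta_0^n\in\Kk'$. The form $\xi:=(dx/x)^n\wedge\eta_0$ satisfies $B_\xi=C_F$ on $F_{\Kk'}$. Since $n$ is even, its residues are $\eta_{V_1}$ and $\eta_{V_2}$. So the extension exists over $\Kk'$, and by flat base change it exists over $\Kk$.

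\emph{Step 3: extension to $Y$.} By \eqref{eq:L} and Proposition \ref{prop:hodge}, some section $s$ of $L_n$ restricts to all the $s_V$. The $n$-form $\eta:=s^{-1}$ satisfies
$$nB_\eta\ge n\lf\Delta\rf+(n+1)\{\Delta\}\ge n\Delta$$
on $Y$. As $s$ does not vanish identically on any stratum, all residues $\eta_T$ are defined. On the minimal strata they are the forms of Step 1.

We show by induction on $\dim T$ that $(T,B_{\eta_T})$ is lc near $T_z$ for every stratum $T$. For minimal strata this is \eqref{eq:V}. For any other $T$, the induction hypothesis and inversion of adjunction \cite{Kaw07} show that, after shrinking $Z$, the non-lc locus $N$ of $(T,B_{\eta_T})$ is disjoint from $\lf C_T\rf$. Suppose that $N$ meets $T_z$. For small $\epsilon>0$, the pair $(T,(1-\epsilon)B_{\eta_T}+\epsilon C_T)$ is then not lc at some point of $N\cap T_z$. Its non-klt locus contains $\lf C_T\rf$ and lies in $\lf C_T\rf\sqcup N$, so it meets $T_z$ in a disconnected set. This contradicts Theorem \ref{thm:conn}, applied to the Stein factorization of $T\to Z$. The case $T=Y$ gives (1).
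\end{proof}

\section{Proofs of the main theorems}\label{sec5}
Given $c$ and $l$, define integers $m_j$ and finite sets $\cN_j$ recursively by
\begin{equation}\label{eq:sets}
m_0:=1,\qquad\cN_j:=\cN\big(c,\,l\cdot I(c+1,m_j)\big),\qquad m_{j+1}:=m_j\prod_{n\in\cN_j}(n+1).
\end{equation}

\subsection{Proofs of Theorems \ref{thm:walls} and \ref{thm:reg}}
\begin{proof}[Proof of Theorem \ref{thm:walls}]
Take $\cN:=\cN_0\cup\dots\cup\cN_{k(c+1)}$. By Lemma \ref{lem:reduce}, it is enough to find an $n$-complement, with $n\in\cN$, of a standard pair $(Y/Z\ni z,C)$ of coregularity at most $c$ with at most $k$ boundary walls.

Put $D(m):=\Supp\{mC\}$. For a wall $T$, the fields $\Kk(T,D(m_j))$ decrease with $j$. They are algebraically closed in $\Cc(T)$, so each strict inclusion lowers the transcendence degree. Hence there are at most $c+1$ strict inclusions. So there is $j\le k(c+1)$ such that
$$\Kk(T,D(m_j))=\Kk(T,D(m_{j+1}))\quad\text{for all boundary walls }T.$$
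Choose $n\in\cN_j$ by Theorem \ref{thm:lift}, and put $\Delta:=\lf(n+1)C\rf/(n+1)$. Then $\Supp(C-\Delta)=D(n+1)\supseteq D(m_{j+1})$. By \eqref{eq:mono} and Lemma \ref{lem:mmp}(3), each boundary wall satisfies
$$\iota(T,C-\Delta)\ \big|\ \iota(T,D(m_{j+1}))=\iota(T,D(m_j))\ \big|\ I(c+1,m_j)\ \big|\ n.$$
So $(Y/Z\ni z,\Delta)$ has a monotonic $n$-complement. By Lemma \ref{lem:arith}(2), it is an $n$-complement of $(Y/Z\ni z,C)$.

If $c=0$, each $\cN_j$ has one element, so $|\cN|\le k+1$. The lower bound is Proposition \ref{prop:ex}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Replacing $z$ by a general closed point of $\bar z$ does not change the regularity. By Theorem \ref{thm:walls} with $c=d$ and $k=2$, it suffices to check that a standard pair $(Y/Z\ni z,C)$ of regularity at most $1$ has at most two boundary walls. In regularity $-1$ there is no wall, and in regularity $0$ the only wall is $Y$. In regularity $1$ the dual complex is a graph whose vertices are the walls and whose edges are the minimal strata. By Theorem \ref{thm:link}(2), it is connected and its vertices have degree at most two. So it is a path or a cycle, and at most two vertices have degree one.
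\end{proof}

\subsection{Proof of Theorem \ref{thm:picard}}
\begin{lem}\label{lem:rigid}
Let $(Y/Z\ni z,C)$ be standard, $V$ a minimal stratum, and $M\equiv_Z0$ a $\Qq$-divisor supported on $C$. Suppose that $M$ has coefficient zero along the components of $\lf C\rf$ that contain $V$. Then $M$ is supported on $\{C\}$. After shrinking $Z$, the pair $(Y/Z\ni z,C+\epsilon M)$ is standard, with the same strata, for small rational $\epsilon>0$.
\end{lem}
\begin{proof}
The MMP of Lemma \ref{lem:mmp} for $D=\{C\}$ contracts no component of $\lf C\rf$ and keeps $M$ numerically trivial. So for the first assertion we may use Notation $(\dagger)$ with $\Delta=\lf C\rf$.

Let $T$ be a wall containing $V$ and another minimal stratum $V'$. Exactly one component $S'$ of $\lf C\rf$ contains $V'$ but not $T$. Every other component of $\lf C\rf$ that meets $T$ contains $V$. The generic fiber $F$ of $T\to R$ is disjoint from $\{C\}$, so
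$$0\equiv M|_F=(\mult_{S'}M)\,S'|_F.$$
By Lemma \ref{lem:wall}(2), the effective divisor $S'|_F$ is non-zero. Hence $\mult_{S'}M=0$, and the hypothesis also holds for $V'$. By Theorem \ref{thm:link}(2) it holds for all minimal strata. Each component of $\lf C\rf$ contains one of them, so $M$ is supported on $\{C\}$.

On the original $Y$, the pair $(Y,C+\epsilon M)$ is therefore dlt with the same strata. Its log canonical divisor is numerically trivial over $Z$, hence $\Qq$-linearly trivial over a neighborhood of $z$ by Theorem \ref{thm:gmm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:picard}]
Use \eqref{eq:sets} with $c=d$, and take $\cN:=\cN_0\cup\dots\cup\cN_{\rho+d}$. We may assume that $z$ is closed. Let $(Y/Z'\ni z',C)$, $P_Y$, and $c_P$ be as in Lemma \ref{lem:reduce}, and fix a minimal stratum $V$.

Let $\fD_j$ be the $\Qq$-vector space of divisors on $X$ spanned by the components $P$ of $B$ that meet $X_z$ and have $m_jc_P\notin\Zz$. Thus $\fD_0\supseteq\fD_1\supseteq\cdots$. Let $\Lambda\subseteq\fD_0$ consist of the divisors $M\equiv_Z0$ whose pullback $M_Y$ to $Y$ has coefficient zero along the components of $\lf C\rf$ containing $V$. There are at most $d$ such components, so $\dim\fD_0/\Lambda\le\rho+d$. Hence
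$$\fD_j+\Lambda=\fD_{j+1}+\Lambda\quad\text{for some }j\le\rho+d.$$
It follows that some $M\in\Lambda\cap\fD_j$ has coefficient $1$ along every prime divisor in $\fD_j\setminus\fD_{j+1}$. By Lemma \ref{lem:rigid}, $C':=C+\epsilon M_Y$ defines a standard pair for small rational $\epsilon>0$. By that lemma and Lemma \ref{lem:reduce}(1), $M_Y$ is the strict transform of $M$.

For $n\in\cN_j$ put
$$\Delta_n:=\lf C\rf+\sum_{c_P<1}\frac{\lf(n+1)c_P\rf}{n+1}P_Y.$$
We claim that, for $\epsilon$ small, $\Delta_n\le C'$ for all $n\in\cN_j$, and $m_jC'$ is integral outside $\Supp(C'-\Delta_n)$. If $P\in\fD_{j+1}$, then $(n+1)c_P\notin\Zz$, so $\Delta_n<C$ along $P_Y$, and this persists for $C'$. If $P\in\fD_j\setminus\fD_{j+1}$, then $\Delta_n\le C<C'$ along $P_Y$. Along the other $P_Y$ and along $\lf C\rf$, we have $C'=C$ and $m_jC$ is integral. The remaining components of $C'$ do not appear in $\Delta_n$. This proves the claim.

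Choose $n\in\cN_j$ by applying Theorem \ref{thm:lift} to $(Y/Z'\ni z',C')$. By the claim and Lemma \ref{lem:mmp}(3), $\iota(T,C'-\Delta_n)$ divides $I(d+1,m_j)$, and hence $n$, for every wall $T$. So $(Y/Z'\ni z',\Delta_n)$ has a monotonic $n$-complement. We conclude by Lemmas \ref{lem:arith}(2) and \ref{lem:reduce}(3).
\end{proof}

\begin{rem}
The hypotheses on $X$ were used only to bound $\dim\fD_0/\Lambda$. So Theorem \ref{thm:picard} holds for any normal $X$, provided that the components of $B$ span a space of dimension at most $\rho$ modulo the $\Qq$-Cartier divisors that are numerically trivial over $Z$.
\end{rem}

\begin{rem}\label{rem:dim3}
If $\dim X\le3$, our proofs use Theorem \ref{thm:gmm} and the first assertion of Theorem \ref{thm:index} only in dimension at most $3$, and the second assertion of Theorem \ref{thm:index} only in dimension at most $2$. These cases follow from the log MMP and log abundance for threefolds \cite{Kol92,KMM94}, and from \cite{JL21} with the global ACC \cite{HMX14}.
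\end{rem}

\section{Unbounded complements}\label{sec6}
The first examples of unbounded complements are Shokurov's \cite[Example 11]{Sho20}. We give a projective version whose invariants are easy to read off.

\begin{prop}\label{prop:ex}
Let $n_1,\dots,n_k$ be positive integers, where $k\ge3$.
\begin{enumerate}
\item There is a projective $\Qq$-factorial dlt threefold pair $(Y,C)$ with $K_Y+C\sim_\Qq0$, of coregularity $0$, with $k$ boundary walls and $\rho(Y)=3k-1$, that has no $n_j$-complement for any $j$.
\item For all $2\le r\le d-1$, there is a projective dlt pair of dimension $d$ and regularity $r$, with $\Qq$-linearly trivial log canonical divisor, that has no $n_j$-complement for any $j$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $b_j:=1/(n_j+1)$, and let $q$ be a common multiple of the $n_j+1$. Take a smooth projective toric surface $\Sigma$ with toric boundary $\partial\Sigma$ and exactly $k$ fixed points $p_1,\dots,p_k$. Let $A$ be a sufficiently ample line bundle on $\Sigma$, and let $\pi:X\to\Sigma$ be the $\Pp^1$-bundle obtained by adding a section $\Sigma_\infty$ to the total space of $A$. Put $S:=\pi^*\partial\Sigma+\Sigma_\infty$ and $\ell_j:=\pi^{-1}(p_j)$, and trivialize $A$ at each $p_j$. With $t$ the fiber coordinate, consider
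$$H:=\{t^q+a_1t^{q-1}+\dots+a_q=0\},\qquad a_i\in H^0(\Sigma,A^{\otimes i}),$$
where the $a_i$ are general among those for which the equation restricts to $t^{qb_j}(t-1)^{q(1-b_j)}$ on each $\ell_j$. Then $K_X+S+\frac1qH\sim_\Qq0$. Away from the $\ell_j$, the divisor $S+H$ is snc by Bertini's theorem. Near $\ell_j$, the pair $(X,S+(\frac1q+\epsilon)H)$ is lc for small $\epsilon>0$, by two applications of inversion of adjunction. So $(X,S+\frac1qH)$ is dlt. Its minimal strata are the points $\ell_j\cap\Sigma_\infty$, and its boundary walls are the $\ell_j$.

Let $x,y$ be toric coordinates at $p_j$. Let $Y\to X$ be the weighted blow-up of the points $t=0$ and $t=1$ of each $\ell_j$, with weights $(q,q,1)$ in the coordinates $(x,y,t)$ and $(x,y,t-1)$. Call the exceptional divisors $E_j$ and $E_j'$. The equation of $H$ has orders $qb_j$ and $q(1-b_j)$ along them. So their coefficients in the crepant pullback $C$ of $S+\frac1qH$ are $b_j$ and $1-b_j$. The pair $(Y,C)$ has the invariants listed in (1).

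Suppose that $(Y,C)$ has an $n$-complement with $n=n_j$. Its image on $X$ is an lc pair $(X,S+G)$ with $G\ge0$ and $K_X+S+G\sim_\Qq0$. Thus $\ell_j\not\subseteq\Supp G$ and $G\cdot\ell_j=1$. The coefficients of $E_j$ and $E'_j$ in the complement are $\ord_{E_j}G$ and $\ord_{E_j'}G$. They are at most the local intersection numbers of $G$ with $\ell_j$ at the two points. Therefore
$$1=G\cdot\ell_j\ge\frac{[b_j]_n+[1-b_j]_n}{n}=\frac{n+1}{n},$$
which is absurd. This proves (1).

For (2), take the product of $(Y,C)$ with $r-2$ copies of $(\Pp^1,0+\infty)$ and $d-r-1$ elliptic curves. An $n$-complement of the product would restrict to an $n$-complement of a general copy of $(Y,C)$.
\end{proof}

\end{document}
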